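\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\tr}{tr}
\def\c{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\A{\mathbb{A}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\d{\partial}

\begin{document}
\title{Connectedness and homotopy type of the Dixmier groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dixmier groups $G_n$ are the automorphism groups of the domains Morita
equivalent to the first Weyl algebra. We prove the conjecture of Berest,
Eshmatov and Eshmatov that these ind-groups are connected. We go on to
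determine their weak homotopy type, and show that it distinguishes the groups
with $n\ge1$ from one another. The main tool is a parametrization, defined over
$\Q$, of an open cell in the Calogero--Moser space. It also gives the
classification of these domains over every field of characteristic zero.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $A=\c\langle x,y\rangle/(xy-yx-1)$ be the first Weyl algebra. Dixmier
\cite{D} proved that $\Aut A$ is generated by the substitutions
\begin{equation}\label{gens}
\varphi_p:(x,y)\mapsto(x,\,y+p(x)),\qquad
\psi_q:(x,y)\mapsto(x+q(y),\,y),
\end{equation}
where $p$ and $q$ are polynomials. Makar-Limanov \cite{M2} then identified
$\Aut A$ with the group $G$ of automorphisms of the free algebra
$\c\langle x,y\rangle$ that fix $[x,y]$. This group acts by substitution on each
of the \emph{Calogero--Moser spaces}
\[
\C_n=\{(X,Y)\in M_n(\c)^2:\ [X,Y]+I\text{ has rank }1\}/\mathrm{PGL}_n(\c)
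\]
(by convention, $\C_0$ is a point). These actions govern the Morita class of
$A$, in the following sense.

\begin{theorem}[\cite{K}, \cite{BW1}, \cite{BW2}; see also \cite{BEE}]
\label{old}
The domains Morita equivalent to $A$ form, up to isomorphism, a sequence
$\D_0=A,\D_1,\D_2,\ldots$ of pairwise non-isomorphic algebras. The group $G$ is
transitive on $\C_n$, and $\Aut\D_n$ is isomorphic to the stabilizer $G_n$ of a
point of $\C_n$.
\end{theorem}

The $\D_n$ can be realized as rings of differential operators on rational curves
with cusps. Their automorphism groups $G_n$ were named \emph{Dixmier groups} by
Berest, Eshmatov and Eshmatov \cite{BEE}. Following a suggestion in \cite{BW2},
these authors made $G$ into an ind-algebraic group having the $G_n$ as closed
subgroups, and they classified the Borel subgroups of $G_n$. One basic question
was left open. They showed that $G_0$, $G_1$ and $G_2$ are connected, and
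conjectured that every $G_n$ is (see the Introduction to \cite{BEE}). We know of
no later work on this conjecture. Our first result proves it.

\begin{theorem}\label{T1}
The ind-group $G_n$ is connected for every $n$. More precisely, for each
$\gamma\in G_n$ there are a Zariski open set $S\subseteq\A^1$ containing $0$ and
$1$, and a morphism $S\to G_n$ that sends $0$ to the identity and $1$ to
$\gamma$.
\end{theorem}

For $G$ itself one can take $S=\A^1$, by scaling the polynomials in
\eqref{gens}. For $n\ge2$ this is not always possible (see
Remark~\ref{char}).

Connectedness persists if we fix several points, which may lie in different
Calogero--Moser spaces.

\begin{theorem}\label{T2}
The pointwise stabilizer in $G$ of any finite subset of $\bigsqcup_n\C_n$ is
connected.
\end{theorem}

Next we ask for the higher homotopy groups of $G_n$, taken in the complex
topology (see Section~\ref{prelim}). The group $G$ retracts onto
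$\mathrm{SU}(2)=S^3$. The other Dixmier groups turn out to have much more
topology. Let $\Hilb_n$ be the Hilbert scheme of $n$ points in $\c^2$, and let
$\Omega$ denote the based loop space.

\begin{theorem}\label{T3}
For $n\ge4$ the group $G_n$ is weakly homotopy equivalent to
$S^3\times\Omega\Hilb_n$. In the range $0<i<2\lfloor n/2\rfloor$ we have
\[
\pi_i(G_n)\simeq
\begin{cases}
\pi_i(S^3)\oplus\Z&\text{if $i$ is odd,}\\
\pi_i(S^3)&\text{if $i$ is even.}
\end{cases}
\]
\end{theorem}

Apart from the factor $S^3$, these are the homotopy groups of the infinite
unitary group. The way in which this pattern ends determines $n$.

\begin{theorem}\label{T4}
The ranks of the homotopy groups of $G_n$ determine the integer $n\ge1$. In
particular, no two of the groups $G_1,G_2,\ldots$ are weakly homotopy
equivalent.
\end{theorem}

This is a topological counterpart of the theorem of \cite{BEE} that the $G_n$
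are pairwise non-isomorphic as abstract groups.

Our last result concerns the ground field. For a field $k$ of characteristic
zero, define $A(k)$ and $G(k)$ as above with $k$ in place of $\c$. The variety
$\C_n$ and the algebra $\D_n$ are defined over $\Q$, so we also have $\C_n(k)$
and $\D_n(k)$ (see Section~\ref{fields}). A transitive action need not remain
transitive on rational points, and one might expect the classification in
Theorem~\ref{old} to acquire arithmetic invariants. It does not.

\begin{theorem}\label{T5}
Let $k$ be any field of characteristic zero. Then $G(k)$ is transitive on
$\C_n(k)$, and every domain that is Morita equivalent over $k$ to $A(k)$ is
isomorphic to $\D_n(k)$ for exactly one $n$.
\end{theorem}

All these results depend on Proposition~\ref{cell}, which says that
automorphisms of the form $\psi_q\varphi_p$, applied to a suitable base-point,
sweep out an open subset of $\C_n$ isomorphic to $\A^{2n}$. It plays the part of
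the big cell of a flag variety, and provides a rational section of the orbit map
$G\to\C_n$. The proof is elementary, and Theorem~\ref{T1} follows from it in a
few lines. We give a second, topological, proof of connectedness as well, because
that is the one that extends to Theorems~\ref{T2}--\ref{T4}. For these we rely on
Kuyumzhiyan's multiple transitivity theorem \cite{Ku} and on the work of
Ellingsrud and Str{\o}mme \cite{ES1}, \cite{ES2} on Hilbert schemes. Their results
are stated where they are used.

\section{The group $G$ and the Calogero--Moser spaces}\label{prelim}

This section fixes our conventions. It contains nothing new; a fuller account can
be found in \cite{BEE}.

By the theorem of Czerniakiewicz \cite{Cz} and Makar-Limanov \cite{M1}, the
automorphisms \eqref{gens} of the free algebra generate $G$. By Dicks's theorem
\cite{Di}, a pair $(P,Q)$ of elements of $\c\langle x,y\rangle$ has the form
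$(\sigma(x),\sigma(y))$ with $\sigma\in G$ exactly when $[P,Q]=[x,y]$. Hence the
set $G^{(d)}$ of those $\sigma$ for which $P$ and $Q$ have degree at most $d$ is
an affine variety. The filtration $G=\bigcup_dG^{(d)}$ is the ind-structure on
$G$. Composition gives morphisms $G^{(d)}\times G^{(e)}\to G^{(de)}$.

A subset of $G$ is closed, in the Zariski or in the complex topology, if its
intersection with each $G^{(d)}$ is closed in that topology. A subset that is path
connected in the complex topology is connected in both.

By a \emph{word map} we mean a morphism $\A^N\to G$ of the form
\[
(p_1,q_1,\ldots,p_r,q_r)\longmapsto
\varphi_{p_1}\psi_{q_1}\cdots\varphi_{p_r}\psi_{q_r},
\]
where the $p_i,q_i$ run over all polynomials of degree less than some fixed
bound. There are countably many word maps, and their images cover $G$. Since
$\varphi_p^{-1}=\varphi_{-p}$ and $\psi_q^{-1}=\psi_{-q}$, the pointwise inverse
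of a word map is again a morphism.

From now on $n\ge1$. Wilson \cite{W} showed that $\mathrm{PGL}_n(\c)$ acts freely
on the pairs $(X,Y)$ in the definition of $\C_n$, and that $\C_n$ is a smooth
irreducible affine variety of dimension $2n$. We let $G$ act on the
\emph{right}: if $\sigma(x)=P$ and $\sigma(y)=Q$, then
\[
(X,Y)\cdot\sigma=(P(X,Y),\,Q(X,Y)).
\]
This action is visibly algebraic. It has the same orbits and stabilizers as the
left action $z\mapsto z\cdot\sigma^{-1}$ used in \cite{BEE}. In particular it is
transitive, so a change of base-point only replaces $G_n$ by a conjugate
subgroup. We are therefore free to choose the base-point.

\section{The big cell}\label{big}

Here we construct the open cell described in the Introduction. The main result is
Proposition~\ref{cell}.

Let $V\subset\c[t]$ be the space of polynomials of degree less than $n$. For
$h\in V$, let $c(h)$ be the coefficient of $t^{n-1}$ in $h$. Write $\d=d/dt$, and
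let $D$ be the restriction of $\d$ to $V$. For a monic polynomial $f$ of degree
$n$, let $X_f$ be multiplication by $t$ modulo $f$, so that
\begin{equation}\label{Xf}
X_fh=th-c(h)f\qquad(h\in V).
\end{equation}
Then $X_fDh=th'$ and $DX_fh=h+th'-c(h)f'$. Hence
\begin{equation}\label{rk1}
([X_f,D]+I)\,h=c(h)f',
\end{equation}
and $(X_f,D)$ represents a point of $\C_n$. We set $X_0=X_{t^n}$ and take
$o=(X_0,D)$ as base-point. Thus $G_n$ is the stabilizer of $o$.

For any point $(X,Y)$ of $\C_n$ we can write $[X,Y]+I=vw$, where $v$ is a column
vector and $w$ is a row vector, each determined up to a nonzero scalar. Let
$U\subseteq\C_n$ be the Zariski open set on which $w,wX,\ldots,wX^{n-1}$ are
linearly independent.

\begin{lemma}\label{L1}
The map $(f,p)\mapsto(X_f,\,D+p(X_f))$, where $f$ is monic of degree $n$ and
$\deg p<n$, is an isomorphism from $\A^{2n}$ onto $U$.
\end{lemma}

\begin{proof}
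For the pair in the statement we may take $v=f'$ and $w=c$, by \eqref{rk1}. The
number $c(X_f^it^j)$ is $0$ for $i+j<n-1$ and $1$ for $i+j=n-1$. So the covectors
$cX_f^i$ with $0\le i<n$ are independent, and the map takes values in $U$.

Conversely, let $(X,Y)\in U$, and let $f$ be the characteristic polynomial of
$X$. There is a unique vector $e$ such that
\[
wX^ie=0\quad(0\le i<n-1),\qquad wX^{n-1}e=1.
\]
The matrix $(wX^{i+j}e)_{0\le i,j<n}$ is invertible, so $h\mapsto h(X)e$ is an
isomorphism $V\to\c^n$. Use it to identify the two spaces. Then $X=X_f$ and
$w=c$.

Since $\tr(X^i[X,Y])=0$, we have $wX^iv=\tr X^i$ for all $i\ge0$. The same
reasoning applied to $(X_f,D)$ gives $wX^if'=\tr X^i$. The $wX^i$ span the dual
space, so $v=f'$. It follows that $Y-D$ commutes with the cyclic operator $X_f$,
and therefore $Y=D+p(X_f)$ for a unique $p$ of degree less than $n$.

As $D$ kills the constants, $p$ is characterized by $Ye=p(X)e$. This description
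shows that $f$ and $p$ are unchanged if we conjugate $(X,Y)$ or rescale $w$.
Locally we can take $w$ to be a nonzero row of $[X,Y]+I$, and then Cramer's rule
shows that the coefficients of $p$ are regular functions of $(X,Y)$. Thus
$(X,Y)\mapsto(f,p)$ is a morphism on $U$, and it is inverse to the given one.
\end{proof}

The essential point is that the pairs with $p=0$ make up a single orbit of the
group of all $\psi_q$. A monic polynomial $f$ of degree $n$ can be written
uniquely as
\[
f=g(\d)\,t^n,\qquad g(s)=1+g_1s+\cdots+g_ns^n.
\]
Let $q_f$ be the polynomial of degree less than $n$ that is congruent to $-g'/g$
modulo $s^n$.

\begin{lemma}\label{L2}
The pair $(X_f,D)$ is conjugate to $(X_0+q_f(D),\,D)$. The map $f\mapsto q_f$ is
an isomorphism of varieties from the monic polynomials of degree $n$ to the
polynomials of degree less than $n$.
\end{lemma}

\begin{proof}
Formal power series in $\d$ act on $\c[t]$ and preserve $V$. The operator
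$T=g(\d)$ is invertible and commutes with $\d$, and $c(Th)=c(h)$ for $h\in V$.
From $Tt=tT+g'(\d)$ we get $T^{-1}tT=t-(g'/g)(\d)$. Also $T^{-1}f=t^n$. So for
$h\in V$, formula \eqref{Xf} gives
\[
T^{-1}X_fTh=th-(g'/g)(\d)h-c(h)t^n=X_0h+q_f(D)h,
\]
where the last step uses $D^n=0$. This proves the first assertion.

The coefficient of $t^{n-i}$ in $f$ is $g_i\,n!/(n-i)!$, so the $g_i$ are
coordinates on the space of monic polynomials. The coefficients of $q_f$ are
polynomials in the $g_i$. In the other direction, $g$ is the truncation of
$\exp(-\int_0^sq_f)$ modulo $s^{n+1}$, so the $g_i$ are polynomials in the
coefficients of $q_f$.
\end{proof}

\begin{proposition}\label{cell}
The map
\[
(q,p)\longmapsto o\cdot\psi_q\varphi_p\qquad(\deg q<n,\ \deg p<n)
\]
is an isomorphism, defined over $\Q$, from $\A^{2n}$ onto $U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L2} we can write $q=q_f$, and then $o\cdot\psi_q=(X_f,D)$ in
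$\C_n$. Hence $o\cdot\psi_q\varphi_p=(X_f,D+p(X_f))$, and Lemma~\ref{L1} applies.
The map is defined over $\Q$ because $X_0$ and $D$ have integer matrices.
\end{proof}

For $u=o\cdot\psi_q\varphi_p\in U$ we put $\tau(u)=\psi_q\varphi_p$. Then
$u\mapsto\tau(u)$ and $u\mapsto\tau(u)^{-1}$ are morphisms $U\to G$, and
\begin{equation}\label{section}
o\cdot\tau(u)=u,\qquad\tau(o)=1.
\end{equation}

\begin{corollary}\label{cover}
The translates $U\cdot\sigma$ with $\sigma\in G(\Q)$ cover $\C_n$.
\end{corollary}

\begin{proof}
Let $z\in\C_n$. By transitivity there is a word map $W:\A^N\to G$ for which the
Zariski open set $\{a:z\cdot W(a)\in U\}$ is not empty. This set contains a point
$a\in\Q^N$, and $z\in U\cdot W(a)^{-1}$.
\end{proof}

\begin{remark}
Both lemmas have familiar ingredients. When $f$ has simple roots, the matrix of
$D$ in a Lagrange interpolation basis is the differentiation matrix studied by
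Calogero \cite{Ca}. Open sets defined by a cyclic vector are a standard tool in
this subject (see, for example, \cite{GG}). The proof of transitivity in
\cite{BW2} also proceeds by moving one matrix while keeping the other fixed. What
we need in addition is that $p$ and $q$ can be chosen as regular functions of the
point of $U$, with no eigenvalues to extract.
\end{remark}

\section{Proof of Theorem~\ref{T1}}

The idea is to join $\gamma$ to the identity inside $G$, and then use the section
$\tau$ to move this path into $G_n$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Write $\gamma=W(a)$, where $W$ is a word map, and put $\gamma_s=W(sa)$ for
$s\in\A^1$. Then $\gamma_0=1$ and $\gamma_1=\gamma$, which settles the case
$n=0$. For $n\ge1$ let
\[
S=\{s\in\A^1:\ o\cdot\gamma_s\in U\}.
\]
This set is Zariski open. It contains $0$ and $1$, because $\gamma_0$ and
$\gamma_1$ fix $o\in U$. Define a morphism $S\to G$ by
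\[
\delta_s=\gamma_s\,\tau(o\cdot\gamma_s)^{-1}.
\]
By \eqref{section} we have $o\cdot\delta_s=o$, so $\delta_s\in G_n$ for all
$s\in S$. Since $\tau(o)=1$, we also have $\delta_0=1$ and $\delta_1=\gamma$. As
$S$ is connected, so is $G_n$.
\end{proof}

\begin{remark}\label{char}
For $n\ge2$ one cannot always take $S=\A^1$. If $\gamma\in G_n$, then the pair of
matrices $(X_0,D)\cdot\gamma$ equals $(hX_0h^{-1},hDh^{-1})$ for some
$h\in\mathrm{GL}(V)$, unique up to a scalar. Since $\gamma$ fixes $[x,y]$, the
operator $h$ commutes with $[X_0,D]+I$. We can therefore normalize it by requiring
$ht^{n-1}=t^{n-1}$. Then $\det h$ is a nowhere vanishing regular function on
$G_n$, and so it is constant along any morphism $\A^1\to G_n$. But on the element
$(x,y)\mapsto(ax,a^{-1}y)$ of $G_n$ it takes the value $a^{-n(n-1)/2}$.
\end{remark}

\section{An alternative proof of connectedness}

In this section and the next we use the complex topology. We show that the orbit
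maps of $G$ are fibre bundles. This gives a second proof that $G_n$ is connected,
and at the same time proves Theorem~\ref{T2}.

Let $\C_n^{[k]}$ be the space of ordered $k$-tuples of distinct points of $\C_n$.
Fix distinct positive integers $n_1,\ldots,n_r$ and positive integers
$k_1,\ldots,k_r$, and put
\[
Z=\C_{n_1}^{[k_1]}\times\cdots\times\C_{n_r}^{[k_r]}.
\]
The following result was conjectured in \cite{BEE}.

\begin{theorem}[\cite{Ku}]\label{Ku}
The diagonal action of $G$ on $Z$ is transitive.
\end{theorem}

\begin{lemma}\label{sc}
The manifold $Z$ is simply connected.
\end{lemma}

\begin{proof}
Removing a proper closed subvariety from a smooth connected variety induces a
surjection on fundamental groups, and an isomorphism if the subvariety has
codimension at least $2$. Since $U\simeq\A^{2n}$, the first fact shows that
$\C_n$ is simply connected. Now $Z$ is obtained from a product of such spaces by
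removing diagonals of codimension $2n_i\ge2$, so the second fact applies.
\end{proof}

\begin{proposition}\label{bundle}
Let $z\in Z$ have stabilizer $H$. Then the orbit map $G\to Z$,
$\sigma\mapsto z\cdot\sigma$, is a locally trivial bundle with fibre $H$.
\end{proposition}

\begin{proof}
By Theorem~\ref{Ku}, $Z$ is covered by the images of the countably many
holomorphic maps $a\mapsto z\cdot W(a)$, where $W$ is a word map. By Sard's
theorem one of them is a submersion at some point, so it has a holomorphic section
over a nonempty open set $N\subseteq Z$. Composing with $W$, we obtain a map
$\theta:N\to G$ with $z\cdot\theta(u)=u$. Both $\theta$ and its pointwise inverse
are continuous maps into a single $G^{(d)}$.

For $\sigma\in G$, consider the map
\[
H\times N\longrightarrow\{g\in G:\ z\cdot g\in N\cdot\sigma\},\qquad
(h,u)\longmapsto h\,\theta(u)\,\sigma .
\]
It has the inverse $g\mapsto(g\sigma^{-1}\theta(u)^{-1},u)$, where
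$u=z\cdot g\sigma^{-1}$. Both maps are continuous on each term of the degree
filtration. Since $N$ is locally compact, $H\times N$ has the direct limit
topology, so both are continuous. This trivializes the orbit map over
$N\cdot\sigma$, and these open sets cover $Z$.
\end{proof}

When $Z=\C_n$ and $z=o$ we may take $N=U$ and $\theta=\tau$. In that case the
bundle is even locally trivial in the Zariski topology.

\begin{lemma}\label{retract}
The group $G$ is homotopy equivalent to $S^3$.
\end{lemma}

\begin{proof}
We use the usual scaling argument. Regard the elements of $G$ as pairs $(P,Q)$
with $[P,Q]=[x,y]$. Multiplying the constant terms of $P$ and $Q$ by
$s\in[0,1]$ deforms $G$ onto the set of pairs without constant term. The homotopy
$s^{-1}(P(sx,sy),Q(sx,sy))$ then deforms this set onto the linear pairs, that is,
onto $\mathrm{SL}_2(\c)$. Both homotopies preserve every $G^{(d)}$ and are
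polynomial there, so they are continuous. Finally, $\mathrm{SL}_2(\c)$ is homotopy
equivalent to $S^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The point $\C_0$ imposes no condition. So the group in question is either $G$, or
the stabilizer $H$ of a point in a space $Z$ as above. Proposition~\ref{bundle}
gives an exact sequence
\[
\pi_1(Z)\to\pi_0(H)\to\pi_0(G).
\]
The outer terms are trivial by Lemmas~\ref{sc} and \ref{retract}. Hence $H$ is
path connected.
\end{proof}

\section{Proof of Theorems~\ref{T3} and \ref{T4}}

We now study the bundle $G_n\to G\to\C_n$ in higher degrees. Wilson \cite{W}
showed that $\C_n$ is diffeomorphic to $\Hilb_n$, so we can use the following
description of the cohomology of the base.

\begin{theorem}[\cite{ES1}, \cite{ES2}; see also \cite{LS}]\label{ES}
The group $H^*(\Hilb_n;\Z)$ is free abelian and vanishes in odd degrees. The rank
of $H^{2k}$ is the number of partitions of $n$ into $n-k$ parts. As a ring,
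$H^*(\Hilb_n;\Z)$ is generated by the Chern classes of the tautological vector
bundle of rank $n$.
\end{theorem}

Transport the tautological bundle to $\C_n$, and let $\kappa:\C_n\to BU$ be its
stable classifying map. Then
\[
\kappa^*:\ \Z[c_1,c_2,\ldots]=H^*(BU;\Z)\longrightarrow H^*(\C_n;\Z)
\]
is surjective. Put $m=\lfloor n/2\rfloor$, and let $\varepsilon=2$ if $n$ is even
and $\varepsilon=1$ if $n$ is odd.

\begin{lemma}\label{count}
Let $n\ge2$. Then $\kappa^*$ is bijective in degrees at most $2m+1$, and its
kernel in degree $2m+2$ has rank $\varepsilon$.
\end{lemma}

\begin{proof}
The rank of $H^{2k}(BU)$ is the number of all partitions of $k$. Subtracting $1$
from each part identifies the partitions of $n$ into $n-k$ parts with the
partitions of $k$ into at most $n-k$ parts. So the kernel in degree $2k$ is free,
and its rank is the number of partitions of $k$ with more than $n-k$ parts.

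For $k\le m$ there are none. For $k=m+1$ and $n=2m+1$ there is just the partition
with $m+1$ parts. For $k=m+1$ and $n=2m$ there is also the unique partition with
$m$ parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The spaces $\C_n$ and $BU$ are simply connected, and their homology groups are
free of finite rank. By Lemma~\ref{count} and Whitehead's theorem, $\kappa$
induces isomorphisms
\begin{equation}\label{stable}
\pi_i(\C_n)\simeq\pi_i(BU)\qquad(i\le2m).
\end{equation}
Since $n\ge4$, this includes $\pi_3(\C_n)=0$. By Lemma~\ref{retract}, the orbit
map $G\to\C_n$ is therefore null-homotopic, and its homotopy fibre is homotopy
equivalent to $S^3\times\Omega\C_n$. By Proposition~\ref{bundle}, this homotopy
fibre is weakly equivalent to $G_n$. That proves the first assertion, and gives
\[
\pi_i(G_n)\simeq\pi_i(S^3)\oplus\pi_{i+1}(\C_n).
\]
The second assertion now follows from \eqref{stable} and Bott periodicity.
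\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
For $i\ge1$ let $a_i$ and $r_i$ be the ranks of $\pi_i(G_n)$ and $\pi_i(\C_n)$, and
put $a_0=0$. The only homotopy group of $G$ with nonzero rank is $\pi_3$, which
has rank $1$. So after tensoring with $\Q$, the homotopy sequence of the bundle
breaks into exact pieces
\[
0\to\pi_{2j+2}(\C_n)\to\pi_{2j+1}(G_n)\to\pi_{2j+1}(G)
\to\pi_{2j+1}(\C_n)\to\pi_{2j}(G_n)\to0
\]
for $j\ge0$ (when $j=0$ the last two groups are trivial). Hence
\[
e_j:=a_{2j}-a_{2j+1}+\delta_{j,1}=r_{2j+1}-r_{2j+2}.
\]
If $n\ge2$, then Lemma~\ref{count} and Lemma~\ref{sullivan} of the Appendix give
\[
e_j=-1\quad(0\le j<m),\qquad e_m=\varepsilon-1.
\]
These formulas hold also for $n=1$, since $\C_1=\c^2$. Thus $m$ is the first index
for which $e_m\ge0$, and $n=2m+1-e_m$. The numbers $e_j$ depend only on the $a_i$,
so the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{T5}}\label{fields}

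The first half of Theorem~\ref{T5} is immediate from Section~\ref{big}. For the
second half we have to descend the Calogero--Moser correspondence from $\c$ to its
subfields.

\begin{proposition}\label{trans}
For every field $k$ of characteristic zero, $G(k)$ is transitive on $\C_n(k)$.
\end{proposition}

\begin{proof}
The open sets $U\cdot\sigma$ in Corollary~\ref{cover} are defined over $\Q$. They
cover the complex points of $\C_n$, so they cover $\C_n$ as a scheme over $\Q$. A
point of $\C_n(k)$ therefore lies in one of them. By Proposition~\ref{cell}, it has
the form $o\cdot\psi_q\varphi_p\sigma$, where $p$ and $q$ have coefficients in $k$.
\end{proof}

We use the correspondence in the explicit form recorded in \cite{BEE}. Given
$(X,Y)\in\C_n$ with $[X,Y]+I=vw$, consider the fractional right ideal
\begin{equation}\label{ideal}
M(X,Y)=\det(X-x)\,A+\bigl(1+w(X-x)^{-1}(Y-y)^{-1}v\bigr)\det(Y-y)\,A .
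\end{equation}
To the point $\C_0$ we assign $A$ itself.

\begin{theorem}[\cite{BW2}, \cite{BC}]\label{corr}
Formula \eqref{ideal} induces a bijection from $\bigsqcup_n\C_n$ to the set of
isomorphism classes of nonzero right ideals of $A$. If $z$ corresponds to $J$ and
$\sigma\in G$, then $z\cdot\sigma$ corresponds to $\sigma^{-1}(J)$.
\end{theorem}

The only feature of \eqref{ideal} that matters here is that it has rational
coefficients. This has two consequences. First, the bijection commutes with all
automorphisms of the field $\c$. Secondly, the module attached to the base-point of
$\C_n$ comes from a right ideal $M_n$ of $A(\Q)$. The algebra $\D_n$ of
Theorem~\ref{old} is the endomorphism ring of $M_n\otimes\c$, and we define
\[
\D_n(k)=\End_{A(k)}(M_n\otimes k)=\D_n(\Q)\otimes k .
\]
Below we use the fact that each subfield $k$ of $\c$ is the fixed field of
$\Aut(\c/k)$.

\begin{lemma}\label{descent}
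Let $k$ be a subfield of $\c$, and let $J,J'$ be nonzero right ideals of $A(k)$. If
$J\otimes_k\c\simeq J'\otimes_k\c$, then $J\simeq J'$.
\end{lemma}

\begin{proof}
We first recall why the automorphisms of $L=J\otimes_k\c$ are scalars. Such an
automorphism is left multiplication by an element $b$ of the quotient division ring
of $A$. The total degree in $x$ and $y$ extends to that ring and is additive on
products. Let $d$ be the least degree of a nonzero element of $L$. Since $bL=L$, we
must have $\deg b=0$. So $b$ preserves the finite-dimensional space of elements of
$L$ of degree at most $d$, and has an eigenvector there. An equation
$(b-\lambda)a=0$ with $a\ne0$ gives $b=\lambda$.

It follows that the isomorphisms from $J\otimes_k\c$ to $J'\otimes_k\c$, together
with zero, form a line in $\Hom_{A(k)}(J,J')\otimes_k\c$. This line is stable under
$\Aut(\c/k)$. Choose a $k$-basis of $\Hom_{A(k)}(J,J')$, and a vector on the line
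with one coordinate equal to $1$. That vector is fixed by $\Aut(\c/k)$, so it is a
homomorphism $J\to J'$. It is bijective, since it becomes so over $\c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T5}]
In view of Proposition~\ref{trans}, only the classification remains. Let $\D$ be a
domain Morita equivalent over $k$ to $A(k)$. Then $\D\simeq\End(P)$ for a nonzero
finitely generated projective right $A(k)$-module $P$. Choose a nonzero homomorphism
$\ell:P\to A(k)$. If its kernel contained an element $a\ne0$, then
$b\mapsto a\,\ell(b)$ would be a nonzero endomorphism with square zero. So $P$ is
isomorphic to a right ideal $J$.

The ideal $J$ is defined over a finitely generated subfield of $k$. It is enough to
identify $\End(J)$ over that subfield, so we may suppose that $k\subseteq\c$. Let
$z\in\C_n$ correspond to $J\otimes_k\c$ under Theorem~\ref{corr}. The point $z$ is
fixed by $\Aut(\c/k)$, so it lies in $\C_n(k)$. By Proposition~\ref{trans}, it is
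the image of the base-point under some $\sigma\in G(k)$ (if $n=0$, take
$\sigma=1$). The ideals $J$ and $\sigma^{-1}(M_n\otimes k)$ are then isomorphic over
$\c$, and hence over $k$ by Lemma~\ref{descent}. Applying an automorphism of $A(k)$
to an ideal does not change the isomorphism class of its endomorphism ring. Thus
$\D\simeq\D_n(k)$.

Finally, suppose that $\D_n(k)\simeq\D_{n'}(k)$ for some field $k$ of characteristic
zero. These algebras have countable dimension, so the isomorphism and its inverse
are defined over a countable subfield of $k$. Embedding that subfield in $\c$, we
get $\D_n\simeq\D_{n'}$. Hence $n=n'$ by Theorem~\ref{old}.
\end{proof}

\section{Appendix: a lemma on rational homotopy groups}

We prove here the fact needed for Theorem~\ref{T4}. The argument uses Sullivan
models, for which we refer to \cite{FHT}, Sections 12--15.

\begin{lemma}\label{sullivan}
Let $E$ be a simply connected space with
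$H^*(E;\Q)=\Q[c_1,c_2,\ldots]/\mathfrak a$, where $\deg c_i=2i$. Let $m\ge1$, and
suppose that $\mathfrak a$ is zero in degrees at most $2m$ and has dimension
$\varepsilon$ in degree $2m+2$. Then the ranks $r_i$ of the groups $\pi_i(E)$
satisfy
\[
r_{2j+1}-r_{2j+2}=-1\quad(0\le j<m),\qquad
r_{2m+1}-r_{2m+2}=\varepsilon-1 .
\]
\end{lemma}

\begin{proof}
Let $\rho_1,\ldots,\rho_\varepsilon$ be a basis of $\mathfrak a$ in degree $2m+2$.
Form the Sullivan algebra
\[
B=\Q[c_1,\ldots,c_{m+1}]\otimes\Lambda(b_1,\ldots,b_\varepsilon),
\]
with $\deg b_i=2m+1$, $dc_i=0$ and $db_i=\rho_i$. Choosing cocycles for the $c_i$
and primitives for the $\rho_i$, we obtain a map from $B$ to the algebra of rational
polynomial forms on $E$.

In degrees at most $2m+3$, the only monomials of $B$ that involve the $b_i$ are
$b_i$ and $c_1b_i$. The differential is injective on their span. Hence
$H^i(B)\to H^i(E;\Q)$ is bijective for $i\le2m+2$, and $H^{2m+3}(B)=0$. We can
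therefore extend $B$ to a Sullivan model of $E$ by adjoining generators of degree at
least $2m+3$.

The space $\pi_i(E)\otimes\Q$ is dual to the $i$th cohomology of the space of
generators, taken with respect to the linear part of the differential. In degrees at
most $2m$ this complex consists of one closed generator in each positive even degree.
In degrees $2m+1$ and $2m+2$ it is
\[
\Q b_1\oplus\cdots\oplus\Q b_\varepsilon\longrightarrow\Q c_{m+1},
\]
and no nonzero differential enters or leaves this piece. The formulas follow on
counting dimensions.
\end{proof}

\end{document}
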